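# Laplace deconvolution by monotone least squares and the complete model of Dynamic Contrast Enhanced imaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamic Contrast Enhanced imaging leads to a Laplace convolution equation in which the unknown function is monotone, the kernel is measured with noise, and there is an unknown delay. We obtain the pointwise limit distribution of the least squares estimator in this complete model. The estimator has no smoothing parameter. If the kernel starts like $t^{r-1}$, where $r>0$ is any real number and need not be known, the estimator converges at the optimal rate $n^{-1/(2r+3)}$. Up to an explicit scale, its limit law depends only on $r$. Neither the delay nor the noise in the kernel changes this law, and no condition is placed on the zeros of the Laplace transform of the kernel. The law is continuous and symmetric, which gives asymptotically exact confidence intervals without estimating $r$ or the scale. The proof rests on a local estimate for an obstacle problem of order $2r+2$, which is in general nonlocal and has no maximum principle.

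## 1 Introduction

In Dynamic Contrast Enhanced (DCE) imaging, a contrast agent is injected and two curves are recorded: its concentration $g$ in an artery and its concentration in a tissue voxel. Suppose that a proportion $\beta\in(0,1]$ of the input reaches the voxel after a delay $\delta\in[0,T)$, and that particles stay there for a time with c.d.f. $F$. The data are then

$$y_i=\int_0^{(t_i-\delta)_+}g(t_i-\delta-\tau)f(\tau)\,d\tau+\sigma\xi_i,\qquad f=\beta(1-F),\tag{1.1}$$

$$x_i=g(t_i)+\sigma'\xi_i',\qquad i=1,\dots,n,\tag{1.2}$$

where $t_i\in[0,T]$ and all errors are independent $N(0,1)$. The function of medical interest is $f$.

Equation (1.1) is the complete model of Comte, Cuenod, Pensky and Rozenholc (2012), written here with the delay in the argument of the kernel as well. Those authors study the case of a known delay, and describe it as a step towards medical answers in the complete model. Such answers require an estimator computable from (1.1)–(1.2) alone, together with a valid statement of its uncertainty.

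The statistical theory of Laplace deconvolution has concentrated on integrated risk with a known delay. Dey, Martin and Ruymgaart (1998) treat exponential kernels. Abramovich, Pensky and Rozenholc (2013) obtain adaptive minimax rates for an exactly known kernel of integer order. Comte *et al.* (2012, 2017) prove oracle inequalities for Laguerre expansions, and their asymptotic analysis assumes that the Laplace transform of $g$ has no zeros in the right half-plane. Vareschi (2015) allows noise in the Laguerre coefficients of the kernel. For functions of bounded variation in more general inverse problems, del Álamo and Munk (2020) find global rates up to logarithms.

Since $f$ is nonincreasing, one may instead use least squares with monotonicity as the only regularization, as O'Sullivan *et al.* (2009) do for tracer data. The pointwise behaviour of estimators of this kind is an old problem.

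- For direct observations, the limit is Chernoff's law (Prakasa Rao, 1969; Brunk, 1970).
- For a constant kernel, the fitted curve is concave, and the limit was found by Groeneboom, Jongbloed and Wellner (2001).
- For $g(t)=t^{r-1}$ with integer $r\ge2$, the fit is a multiply monotone spline. Balabdaoui and Wellner (2007) treat the density version conditionally on a conjecture about spline interpolation. They also point to non-integer orders and smooth mixing kernels as further problems.

Cube-root limits are available for a different type of estimator, which inverts the equation first and isotonizes afterwards (van Es, Jongbloed and van Zuijlen, 1998; see also Anevski, 2026).

A realistic arterial input, such as a gamma variate $t^{r-1}e^{-at}$ followed by recirculation, falls outside these results. The fit is not a spline, and a local change of $f$ generally changes it at all later times.

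The present paper treats such kernels for every real order $r>0$, in the complete model. Theorem 3 states that

$$\left(\frac{nB^2p(\delta+\tau_0)}{\sigma^2T\,|f'(\tau_0)|^{2r+1}}\right)^{1/(2r+3)}\big(\hat f(\tau_0)-f(\tau_0)\big)\ \xrightarrow{d}\ Z_r(0),$$

where $B$ is the leading coefficient of $g$ at zero, $p$ describes the design, and $Z_r$ is a universal stationary process.

The proof regards the optimality conditions as an obstacle problem and carries an energy bound from the whole interval down to the scale of the noise. Three ideas are borrowed. Energy inequalities with tail terms come from nonlocal regularity theory (Di Castro, Kuusi and Palatucci, 2016). Iteration down to a minimal scale comes from homogenization (Avellaneda and Lin, 1987). Identifying the limit through uniqueness for its optimality conditions follows Groeneboom *et al.* (2001).

Section 2 defines the estimator. Section 3 gives the assumptions, the limit process and the main results. Section 4 discusses them, and Section 5 contains the proofs.

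## 2 Laplace deconvolution via monotone least squares

### 2.1 Discrete data and the measured kernel

Let $P$ be an increasing bijection of $[0,T]$ with derivative $p$. We assume that $t_i$ lies in the cell $C_i=P^{-1}\big(((i-1)T/n,\,iT/n]\big)$, and write

$$\langle a,b\rangle_n=\frac Tn\sum_{i=1}^na(t_i)b(t_i),\qquad |a|_n^2=\langle a,a\rangle_n .$$

Vectors are identified with functions on the design.

Put $\Lambda(t)=\int_0^tg$. If $g$ is known, set $\hat\Lambda=\Lambda$. Otherwise let $\hat\Lambda(t)=\int_0^t\hat g$, where $\hat g=x_i$ on $C_i$. Thus the measurements of the kernel are not smoothed. Both primitives vanish for $t\le0$, and we write $\Lambda_s=\Lambda(\cdot-s)$ and $\hat\Lambda_s=\hat\Lambda(\cdot-s)$.

### 2.2 The estimator and its optimality conditions

Let $\psi(t)=f(t-\delta)$ for $t\ge\delta$, and $\psi(t)=0$ otherwise. For $t<T$ we can write

$$\psi(t)=1_{\{t\ge\delta\}}-\nu[0,t],$$

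where $\nu$ is a probability measure on $[\delta,T]$. The regression function in (1.1) is then $g*\psi=\Lambda*d\psi=\Lambda_\delta-\int\Lambda_s\,d\nu(s)$.

Let $(\hat\delta,\hat\nu)$ be any measurable minimizer of

$$\Big|\,y-\hat\Lambda_d+\int\hat\Lambda_s\,d\nu'(s)\Big|_n^2\tag{2.1}$$

over $d\in[0,T]$ and probability measures $\nu'$ on $[d,T]$. A minimizer exists by weak compactness. Let $\hat\psi$ be the function associated with $(\hat\delta,\hat\nu)$, and put

$$\hat f(\tau)=\hat\psi(\hat\delta+\tau).$$

In other words, we fit an arbitrary delay and an arbitrary nonincreasing function with values in $[0,1]$.

**Lemma 1.** *Let $N(s)=\langle y-\hat\Lambda*d\hat\psi,\hat\Lambda_s\rangle_n$ and $\lambda=\int N\,d\hat\nu$. Then $N\ge\lambda$ on $[\hat\delta,T]$, with equality on the support of $\hat\nu$.*

Indeed, the inequality follows by differentiating (2.1) along the segment from $\hat\nu$ to the unit mass at $s$. Equality on the support follows from the definition of $\lambda$ and the continuity of $N$.

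## 3 Asymptotic distribution and optimality of the estimator

### 3.1 Assumptions

For $a>0$ let $\pi_a(t)=t^{a-1}1_{\{t>0\}}/\Gamma(a)$. All parameters of the model are fixed as $n\to\infty$.

- **(A1)** On $[0,T]$, $g=B(\pi_r+\pi_r*\kappa)$ for some real $r>0$, $B>0$ and $\kappa\in L^2(0,T)$.
- **(A2)** The function $p$ is positive and Lipschitz on $[0,T]$.
- **(A3)** Either $g$ is known, or it has bounded variation and is observed through (1.2).
- **(A4)** The function $f$ is continuously differentiable near $\tau_0\in(0,T-\delta)$, and $f'(\tau_0)<0$.

For integer $r$, (A1) says that $g^{(j)}(0)=0$ for $j<r-1$, that $g^{(r-1)}(0)=B$, and that $g^{(r)}\in L^2(0,T)$. Every gamma variate $t^{r-1}e^{-at}$ satisfies (A1), with $\kappa=\sum_{j\ge1}\binom{-r}{j}a^j\pi_j$. If $g$ satisfies (A1), so does $g+g*\ell$ for any recirculation term $\ell\in L^2(0,T)$. Bounded variation in (A3) is automatic when $r\ge1$.

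### 3.2 Introduction to fractional derivatives

Let $I^az=\pi_a*z$, and let $D^a$ be the Fourier multiplier $(i\omega)^a$. A star denotes the adjoint. The operator $D^a$ is convolution with a distribution supported on $[0,\infty)$, equal to a multiple of $t^{-a-1}$ on $(0,\infty)$. It annihilates constants and inverts $I^a$ on functions that vanish near $-\infty$.

For a test function $\chi\in C_c^\infty$, both $D^a\chi$ and $D^{a*}\chi$ are $O(|t|^{-a-1})$. Hence both operators extend by duality to functions $z$ with $\int|z|(1+|t|)^{-a-1}dt<\infty$.

From now on,

$$k=r+1,\qquad D=D^k,\qquad J_R=(-R,R),$$

$$\|z\|_R^2=\int_{J_R}z^2,\qquad \Theta_R(z)=\int_{\mathbb R}\frac{|z(x)|\,dx}{(R+|x|)^{k+1}}.$$

The symbol $\|\cdot\|$ is the $L^2$ norm on the whole domain, and $H^k$ is the Sobolev space. Fix $\varphi\in C_c^\infty(J_2)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$, and put $\varphi_R=\varphi(\cdot/R)$.

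**Lemma 2.** *Let $v$ be continuous, with $\Theta_1(v)<\infty$ and $D^*v\in L^2_{\rm loc}$. Then $\|\varphi_Rv\|_{H^k}$ is bounded in terms of $R$, $\|D^*v\|_{4R}$ and $\Theta_R(v)$. For every $\eta>0$ there is $C_\eta$, independent of $R$ and $v$, such that*

$$\|D^*(\varphi_Rv)-\varphi_RD^*v\|\le\eta\|D^*v\|_{4R}+C_\eta\sqrt R\,\Theta_R(v).\tag{3.1}$$

*If $U\in L^2_{\rm loc}$ and $\Theta_1(U)<\infty$, then*

$$\int\varphi_RU\,D^*v\le\int U\,D^*(\varphi_Rv)+\|U\|_{4R}\Big(\eta\|D^*v\|_{4R}+C_\eta\sqrt R\,\Theta_R(v)\Big)+C\,\Theta_R(U)\int\varphi_R|v|.\tag{3.2}$$

### 3.3 The obstacle problem and the limit process

The following deterministic estimate is the main step. In the application, $U$ is the rescaled error of the fit, $\mu$ is the rescaled measure $\hat\nu$, and $v$ is a smoothed version of $N-\lambda$. The lemma says that a bound on the average error at one large scale $L$ is inherited by all scales down to one.

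**Lemma 3.** *For every $A\ge1$ there are $M$ and $R_0$, depending only on $A$ and $k$, with the following property. Let $L\ge4R_0$. Let $U,w\in L^2_{\rm loc}$, let $v$ and $b\ge0$ be continuous, let $\mu\ge0$ be a Radon measure, and let $1/2\le m\le2$ on $J_L$. Put $b_j=\sup_{[j,j+1]}b$. Suppose that*

1. *$D^*v=U-w$ on $\mathbb R$, and $DU=\mu-m$ on $J_L$;*
2. *$v\ge-b$ on $J_L$, and $v\le b$ on $J_L\cap\operatorname{supp}\mu$;*
3. *$\|w\|_R^2+\sum_{|j|\le R}b_j^2\le AR$ for all $R\ge1$;*
4. *$\|U\|_R^2\le AR$ for all $R\ge L$, and $\Theta_L(v)^2\le A$.*

*Then*

$$\|U\|_R^2\le MR\quad(R\ge1),\qquad \int_{J_R}|v|\le MR\quad(1\le R\le L/4),\qquad\Theta_1(v)\le M.$$

Let $W$ be a two-sided Brownian motion and $\dot W$ its distributional derivative. We look for $U\in L^2_{\rm loc}$, a continuous function $H$ and a measure $\mu$ such that

$$DU=\mu-1,\qquad D^*H=U-\dot W,\qquad \mu\ge0,\qquad H\ge0,\qquad\int H\,d\mu=0,\tag{3.3}$$

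$$\sup_{R\ge1}\frac1R\int_{J_R}(U^2+|H|)<\infty.\tag{3.4}$$

**Theorem 1.** *For every $r>0$, system (3.3)–(3.4) almost surely has a solution, and $U$ is unique. The distribution $D^rU$ is a function of locally bounded variation. Its right-continuous version $Z_r$ is a stationary process, and the law of $Z_r(0)$ is absolutely continuous and symmetric about zero.*

### 3.4 Asymptotic distribution of the estimator

We first give a global bound, which requires no smoothness of $f$.

**Theorem 2.** *Under (A1)–(A3),*

$$\|I^r(\hat\psi-\psi)\|_{L^2(0,T)}=O_p\big(n^{-\frac{r+1}{2r+3}}\big),\qquad\|\hat\psi-\psi\|_{L^1(0,T)}=O_p\big(n^{-\frac1{2r+3}}\big),$$

*and $\hat\delta-\delta=o_p\big(n^{-1/(2r+3)}\big)$.*

The main result is the following.

**Theorem 3.** *Let (A1)–(A4) hold. Put $t_0=\delta+\tau_0$, $m_0=|f'(\tau_0)|$, $p_0=p(t_0)$ and*

$$h=\left(\frac{\sigma^2T}{nB^2p_0m_0^2}\right)^{1/(2r+3)}.\tag{3.5}$$

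*Then*

$$\frac{\hat f(\tau_0)-f(\tau_0)}{m_0h}\ \xrightarrow{d}\ Z_r(0).\tag{3.6}$$

*If (A4) holds at every point of a compact interval $\mathcal J$, then also*

$$\sup_{\mathcal J}|\hat f-f|=O_p\big((\log n/n)^{1/(2r+3)}\big).\tag{3.7}$$

Symmetry of the limit allows the convex hull construction of Kuchibhotla, Balakrishnan and Wasserman (2024). Fix $K\ge2$ and let $n$ be a multiple of $K$. Compute $\hat f_1,\dots,\hat f_K$ from the $K$ interleaved subsamples $\{(x_i,y_i):i\equiv j \bmod K\}$.

**Corollary 1.** *Under (A1)–(A4), the interval $[\min_j\hat f_j(\tau_0),\max_j\hat f_j(\tau_0)]$ covers $f(\tau_0)$ with probability tending to $1-2^{1-K}$. Its length is $O_p(n^{-1/(2r+3)})$.*

**Proof.** Each subsample is a design of size $n/K$ with the same $P$. By Theorems 1 and 3, the $K$ errors have the stated order, and their signs are independent and asymptotically fair. ∎

**Remark 1.** The rate in (3.6) is optimal even if $g$ and $\delta$ are known. Take a derivative $\chi$, of integer order greater than $r$, of a test function, with $\chi(0)\ne0$ and $|\chi'|\le1/2$. Then $I^r\chi\in L^2(\mathbb R)$, and $f_n=f+m_0h\,\chi((\cdot-\tau_0)/h)$ is nonincreasing for large $n$. By (A1) and (5.4) below, the Kullback divergence between the two data laws is $O(nh^{2r+3}+1)=O(1)$. So no estimator has error $o_p(h)$ under both $f$ and $f_n$.

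**Remark 2.** The results remain true for i.i.d. standardized errors $\xi_i$ with $\mathbb E|\xi_i|^{2r+3}<\infty$. Their partial sums can be coupled with Gaussian ones within $o(n^{1/(2r+3)})$ (Komlós, Major and Tusnády, 1976). Summation by parts then gives (5.6) below, which is the only way the $\xi_i$ enter the proofs.

## 4 Discussion

Monotonicity alone regularizes the problem at the optimal pointwise rate, whatever the order of the kernel. The limit depends on $g$ only through its onset $Bt^{r-1}/\Gamma(r)$. Recirculation, zeros of the Laplace transform, noise in the kernel and the unknown delay have no first-order effect. The interval of Corollary 1 uses none of $r$, $B$, $\sigma$, $\sigma'$ and $f'$. With $K=6$ its asymptotic level is $31/32$.

The results are asymptotic and no simulations are reported, so their accuracy at clinical sample sizes remains to be examined. Theorem 3 concerns interior points and does not give the law of an estimator of $\beta=f(0)$. Assumption (A1) excludes kernels that are infinitely flat at zero. It also excludes kernels with a later singularity as strong as the onset, such as an exact boxcar.

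## 5 Proofs

### 5.1 Proofs of Lemmas 2 and 3

Let $\theta=\zeta\pi_k$, where $\zeta\in C_c^\infty(J_1)$ equals one near zero, and let $\vartheta=D((1-\zeta)\pi_k)$. Then $\vartheta$ is smooth and supported in $(0,\infty)$, and

$$D(\theta*\chi)=\chi-\vartheta*\chi\tag{5.1}$$

for test functions $\chi$. Since $\vartheta=-D\theta$ away from zero, $\vartheta$ and all its derivatives are $O(x^{-k-1})$. By (5.1), the Fourier transform of $\theta$ is $O((1+|\omega|)^{-k})$.

**Proof of Lemma 2.** By scaling we may take $R=1$. Identity (5.1) gives

$$v(s)=\int\theta(t-s)D^*v(t)\,dt+\int\vartheta(t-s)v(t)\,dt.$$

Take $\chi\in C_c^\infty(J_3)$ equal to one on $J_{5/2}$. The first integral gains $k$ derivatives and the second is smooth, so

$$\|\chi v\|_{H^k}\le C\big(\|D^*v\|_4+\Theta_1(v)\big).\tag{5.2}$$

This proves the first assertion. Next write

$$D^*(\varphi v)-\varphi D^*v=[D^*,\varphi](\chi v)-\varphi D^*((1-\chi)v).$$

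The last term has norm at most $C\Theta_1(v)$, because the supports of $\varphi$ and $1-\chi$ are separated. For the commutator, use

$$|(-i\omega)^k-(-i\omega')^k|\le C(1+|\omega-\omega'|)^k(1+|\omega'|)^{k-1}.$$

Young's inequality on the Fourier side bounds its norm by $C\|\chi v\|_{H^{k-1}}$. Splitting high and low frequencies gives

$$\|\chi v\|_{H^{k-1}}\le\eta\|\chi v\|_{H^k}+C_\eta\|\chi v\|_{L^1}.$$

Together with (5.2), this proves (3.1).

For (3.2), use (3.1) and the Cauchy–Schwarz inequality on $J_{4R}$. Outside $J_{4R}$, use $|D^*(\varphi_Rv)(x)|\le C|x|^{-k-1}\int\varphi_R|v|$. ∎

**Proof of Lemma 3.** *Step 1: one scale.* Let $2\le R\le L/4$. The function $\varphi_Rv$ is continuous, compactly supported and in $H^k$. By mollification, it is a valid test function in $DU=\mu-m$. Since $v\ge-b$, we have $v\ge|v|-2b$ on $J_L$. Therefore

$$\int U\,D^*(\varphi_Rv)=\int\varphi_Rv\,d\mu-\int\varphi_Rvm\le\int\varphi_Rb\,d\mu+4\int\varphi_Rb-\frac12\int\varphi_R|v|.$$

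To bound the integral against $\mu$, test the same equation with $\varphi(\cdot-j)$ for $|j|\le2R+1$. Positivity of $\mu$ gives

$$\mu[j,j+1]\le8+C\int|U(x)|(1+|x-j|)^{-k-1}dx.$$

Split this integral at $|x|=4R$, square and sum over $j$. Condition 3 and the Cauchy–Schwarz inequality then give

$$\int\varphi_Rb\,d\mu\le C\sqrt{AR}\,\big(R+\|U\|_{4R}^2+R\,\Theta_R(U)^2\big)^{1/2}.$$

Also $\int\varphi_Rb\le CAR$ and $\big|\int\varphi_RUw\big|\le C\sqrt{AR}\,\|U\|_{4R}$.

Insert these bounds in (3.2), with $D^*v=U-w$. There is $c_0\in(0,1)$, depending only on $k$, such that the last term of (3.2) is at most $\frac14\int\varphi_R|v|$ whenever $\Theta_R(U)\le c_0$. In that case, taking $\eta$ small and using Young's inequality, we obtain

$$E(R):=\int_{J_R}(U^2+|v|)\le\frac1{16}\|U\|_{4R}^2+CR\big(A+\Theta_R(v)^2\big).\tag{5.3}$$

*Step 2: descent through the scales.* Let $\rho_j=4^{-j}L$. We show that, for suitable $M\ge A$ and $R_0\ge2$, one has $E(\rho_j)\le M\rho_j$ whenever $j\ge1$ and $\rho_j\ge R_0$.

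Suppose this holds for the indices $1,\dots,j-1$, and put $R=\rho_j$. With condition 4, it gives $\|U\|_{4^iR}^2\le M4^iR$ for all $i\ge1$. Summing over annuli,

$$\Theta_R(U)\le C\sqrt M\,R^{-k}.$$

We also have

$$\Theta_R(v)\le C\big(MR^{-k}+\sqrt A\big).$$

For $j=1$ this follows from condition 4. For $j\ge2$, use the induction hypothesis on annuli inside $J_{L/4}$ and condition 4 outside.

If $R_0$ is large enough in terms of $M$, then $\Theta_R(U)\le c_0$, and (5.3) yields

$$E(R)\le\tfrac14MR+C_1R\big(A+M^2R^{-2k}\big),$$

where $C_1\ge1$ depends only on $k$. Take $M=4C_1A$, and require in addition that $M^2R_0^{-2k}\le A$. Then $E(R)\le MR$, which closes the induction.

The remaining radii are covered by monotonicity in $R$ and condition 4, after enlarging $M$. A last summation over annuli bounds $\Theta_1(v)$. ∎

### 5.2 Proof of Theorem 2

Let $\varepsilon=\sigma\sqrt{T/n}$ and let $h$ be of order $n^{-1/(2k+1)}$. Then $\varepsilon\asymp h^{k+1/2}$ and $\log n/n=o(h^{2k})$. Realize the errors as $\xi_i=\sqrt{n/T}\int_{C_i}\sqrt p\,dW_0$, with $W_0$ a Brownian motion. Put

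$$\Delta=\hat\Lambda-\Lambda,\qquad \Delta_s=\Delta(\cdot-s),\qquad G(s)=\int_0^T\Lambda_s\sqrt p\,dW_0 .$$

We use three facts, in which TV denotes total variation:

$$\Big|\langle z,1\rangle_n-\int_0^Tzp\Big|\le\frac Tn\,\mathrm{TV}(z),\tag{5.4}$$

$$\sup|\Delta|=O_p(n^{-1/2}),\qquad\mathrm{TV}(\Delta)=O_p(1),\tag{5.5}$$

$$\sup_s|\langle\sigma\xi,\Delta_s\rangle_n|+\sup_s|\langle\sigma\xi,\Lambda_s\rangle_n-\varepsilon G(s)|=o_p(h^{2k}).\tag{5.6}$$

Inequality (5.4) holds because $\int_{C_i}p=T/n$. In (5.5), the bias of $\hat\Lambda$ is $O(\mathrm{TV}(g)/n)$, its random part is controlled by Kolmogorov's inequality, and $\mathbb E\int|\hat g|=O(1)$.

For (5.6), note that $g\in L^a$ for some $a>1$, so $\Lambda$ is Hölder continuous and has bounded variation. Conditionally on the $x_i$, both processes are centred Gaussian. Their standard deviations are $O_p(1/n)$ uniformly in $s$, by (5.5) for the first and by the bounded variation of $\Lambda$ for the second. Their canonical metrics are Hölder in $s$ with constants $O_p(1)$. Dudley's entropy bound makes both suprema $O_p(\log n/n)$.

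Let $\mathcal Kz=\kappa*z$ and $S=\mathrm{Id}+\mathcal K$ on $L^2(0,T)$. The operator $S$ is invertible, since $\mathcal K$ is a contraction for the weight $e^{-at}$ when $a$ is large. Put

$$\rho=d(\psi-\hat\psi),\qquad u=\pi_k*\rho=I^r(\psi-\hat\psi)\quad\text{on }[0,T].$$

Then $\rho$ has total variation norm at most 4, $\Lambda*\rho=BSu$, and

$$y-\hat\Lambda*d\hat\psi=\sigma\xi+BSu-\Delta*d\hat\psi.\tag{5.7}$$

Compare (2.1) at $(\hat\delta,\hat\nu)$ and at $(\delta,\nu)$. By (5.4)–(5.7),

$$\|u\|^2\le C\varepsilon\Big|\int G\,d\rho\Big|+o_p(h^{2k}).\tag{5.8}$$

The functions $\pi_k*\rho$, for $\rho$ of norm at most 4, form a bounded subset of the Besov space $B^k_{1,\infty}(0,T)$. Indeed, differences of $\pi_k$ of order greater than $k$ and step $\eta$ have $L^1$ norm $C\eta^k$. For $k>1/2$, such a set has $L^2$ metric entropy $O(\eta^{-1/k})$ at radius $\eta$ (Edmunds and Triebel, 1996, Section 3.3). Dudley's bound gives

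$$\mathbb E\sup_{\|\pi_k*\rho\|\le a}\Big|\int G\,d\rho\Big|\le Ca^{1-1/(2k)}.$$

Divide by $a$ and sum over $a=2^jh^k$, $j\ge0$. This gives $\varepsilon|\int G\,d\rho|\le O_p(h^k)(\|u\|+h^k)$, so (5.8) implies $\|u\|=O_p(h^k)$.

Next let $z=\psi-\hat\psi$, and let $\chi_h$ be a fixed smooth probability density on $(0,1)$ rescaled to $(0,h)$. On $[0,T]$ we have $\|z-z*\chi_h\|_{L^1}\le4h$ and $z*\chi_h=u*D^r\chi_h$. Hence

$$\|z\|_{L^1}\le4h+Ch^{-r}\|u\|=O_p(h).$$

Finally, $\psi\ge c$ on $[\delta,\delta+c]$ for some $c>0$. With probability tending to one, $\hat\psi$ therefore exceeds $c/2$ somewhere on this interval. On that event, $z$ vanishes before $\min(\delta,\hat\delta)$, and between $\delta$ and $\hat\delta$ it has constant sign and modulus at least $c/2$. Thus $\|u\|^2\ge c'|\hat\delta-\delta|^{2r+1}$, and

$$|\hat\delta-\delta|=O_p\big(h^{(2r+2)/(2r+1)}\big)=o_p(h).\qquad∎$$

### 5.3 Proofs of Theorem 1 and of (3.6)

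Define the continuous stationary Gaussian processes

$$X(s)=\int\theta(t-s)\,dW(t),\qquad w(s)=\int\vartheta(t-s)\,dW(t).\tag{5.9}$$

By (5.1), $D^*X=\dot W-w$. By the ergodic theorem, $X^2$ and $w^2$ almost surely have bounded averages over $J_R$, $R\ge1$. With $v=H+X$, system (3.3) becomes

$$DU=\mu-1,\qquad D^*v=U-w,\qquad\mu\ge0,\qquad v\ge X,\qquad v=X\ \text{on }\operatorname{supp}\mu,\tag{5.10}$$

and (3.4) holds for $H$ if and only if it holds for $v$. Below, a solution of (5.10) is always required to satisfy this growth condition.

The argument rests on two lemmas, proved in Section 5.4. The first is deterministic.

**Lemma 4.** *Fix paths $X$ and $w$.*

*(a) All solutions of (5.10) have the same $U$.*

*(b) Let $U_n,v_n,w_n,\mu_n,m_n$ satisfy the assumptions of Lemma 3, with a fixed $A$ and with $L_n\to\infty$. Suppose that, for continuous functions $X_n$ and numbers $\eta_n$, $c_n$,*

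$$v_n\ge X_n-\eta_n\ \text{on }J_{L_n},\qquad v_n\le X_n+\eta_n\ \text{on }J_{L_n}\cap\operatorname{supp}\mu_n,\tag{5.11}$$

$$\eta_n\to0,\qquad(X_n,m_n)\to(X,1)\ \text{locally uniformly},\qquad w_n-c_n\to w\ \text{in }L^2_{\rm loc}.\tag{5.12}$$

*Then (5.10) has a solution, and $D^rU_n\to D^rU$ as distributions.*

Now take $h$ from (3.5), extend $u$ by zero outside $[0,T]$, and put

$$U_n(x)=\frac{u(t_0+hx)}{m_0h^k},\qquad \mu_n(E)=\frac{\hat\nu(t_0+hE)}{m_0h},\qquad m_n(x)=-\frac{f'(\tau_0+hx)}{m_0}.$$

Let $L_n=c/h$, with $c>0$ so small that $[t_0-c,t_0+c]\subset(\delta,T)$ and $1/2\le m_n\le2$ on $J_{L_n}$.

**Lemma 5.** *The observations can be constructed on a space carrying $W$ so that, for suitable $v_n,w_n,X_n,\eta_n,c_n$, the following hold. With probability tending to one, (5.11) and the assumptions of Lemma 3 are satisfied with $A=A_n=O_p(1)$. The limits (5.12) hold in probability.*

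*Existence and stationarity.* Apply Lemma 5 to any model satisfying (A1)–(A4) with the given $r$, and set $A_n=\infty$ on the exceptional events. Every subsequence has a further subsequence along which (5.12) holds almost surely. Along it, $\liminf A_n<\infty$ almost surely, by tightness and Fatou's lemma. Lemma 4 therefore gives existence and uniqueness.

The map $W\mapsto U$ has an analytic graph, so it is measurable for the completed $\sigma$-field. By uniqueness it commutes with shifts. Since $(D^rU)'=\mu-1$, the process $Z_r$ has locally bounded variation and is stationary. It has countably many jumps, so it is almost surely continuous at zero.

*Proof of (3.6).* On $J_{L_n}$, the nondecreasing function

$$Q_n(x)=\frac{\psi(t_0)-\hat\psi(t_0+hx)}{m_0h}$$

equals $D^rU_n(x)+\int_0^xm_n$. Moreover,

$$\frac{f(\tau_0)-\hat f(\tau_0)}{m_0h}=Q_n(s_n),\qquad s_n=\frac{\hat\delta-\delta}{h}=o_p(1).$$

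Pass to a subsequence along which both (5.12) and $s_n\to0$ hold almost surely. Along the indices with $A_n\le A$, Lemma 4 gives $Q_n(x)\to Z_r(x)+x$ as distributions. Monotonicity, together with continuity of the limit at zero, gives

$$|Q_n(s_n)-Z_r(0)|\,1_{\{A_n\le A\}}\to0\quad\text{almost surely}.$$

Since $A$ is arbitrary and $A_n$ is tight, $Q_n(s_n)\to Z_r(0)$ in probability. With the symmetry proved next, this is (3.6).

*Symmetry.* Write $\check z(x)=z(-x)$, and let $\mathcal F$ be the Fourier transform. The formula

$$\mathcal F(\mathcal O\chi)(\omega)=(-i\omega)^k(i\omega)^{-k}\,\mathcal F\chi(-\omega)$$

defines a real unitary involution of $L^2$ with $\mathcal OD^*\chi=D^*\check\chi$. Define a Brownian motion $\tilde W$ by $\int\chi\,d\tilde W=\int\mathcal O\chi\,dW$.

By (5.1), $\mathcal O\big(\theta*(D\chi)^{\vee}\big)=\chi-\check\vartheta*\chi$. Hence

$$D^*\check X=\dot{\tilde W}-\tilde w,\qquad\tilde w(s)=\int\vartheta(s-t)\,d\tilde W(t).$$

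Put $\tilde U=D^*\check v+\tilde w$, so that $D^*\check H=\tilde U-\dot{\tilde W}$.

We check the growth condition. By (3.1), $\|D(\varphi_{2R}v)\|=\|D^*(\varphi_{2R}v)\|=O(\sqrt R)$. On $J_R$, the function $D((1-\varphi_{2R})v)$ is $O(\Theta_R(v))=O(1)$. Since $D^*\check v=(Dv)^\vee$, it follows that $\|\tilde U\|_R^2=O(R)$.

The equations for $H$ and $\check H$ can be tested on $D^*\chi$. This follows by truncation, since $D$ preserves the class of smooth functions whose derivatives of all orders $j\ge0$ are $O(|x|^{-k-1})$. As $DD^*$ commutes with reflection,

$$\int\tilde U\,D^*\chi=\int H\,DD^*\check\chi+\int D^*\check\chi\,dW=\int U\,D^*\check\chi.$$

Thus $D\tilde U=\check\mu-1$, and $(\tilde U,\check H,\check\mu)$ solves (3.3)–(3.4) for $\tilde W$.

The functions $D^r\tilde U(x)$ and $-Z_r(-x)$ have the same derivative. By (3.4) and scaling, the integral of each against $\varphi_R/R$ is $O(R^{-r})$. They therefore coincide almost everywhere, and $Z_r(0)$ has the same law as $-Z_r(0)$.

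*Absolute continuity.* We first show that the closed set $\mathcal C=\{v=X\}$ is Lebesgue null. Let $\nabla_\eta$ be the finite difference with step $\eta$ and fixed integer order $j>k$, and fix a bounded interval $J$.

Since $v\in H^k_{\rm loc}$, we have $\|\nabla_\eta v\|_{L^2(J)}=O(\eta^k)$. So the measure of $\{x\in J:|\nabla_\eta v|>\eta^{k-1/4}\}$ tends to zero.

On the other hand, $\nabla_\eta X(x)$ is centred Gaussian with variance $\|\nabla_\eta\theta\|^2\ge\int_0^\eta\theta^2=c\,\eta^{2k-1}$ for small $\eta$. So $\{x\in J:|\nabla_\eta X|\le\eta^{k-1/4}\}$ has expected measure $O(\eta^{1/4})$. Its measure tends to zero almost surely along $\eta=2^{-l}$.

The two differences agree whenever $x,x+\eta,\dots,x+j\eta\in\mathcal C$. The measure of such $x\in J$ tends to $|\mathcal C\cap J|$, by continuity of translations in $L^1$. Hence $|\mathcal C|=0$.

On each component of the complement of $\mathcal C$, the function $Z_r$ is linear with slope $-1$. The preimage under $Z_r$ of a null set is therefore null. Stationarity and Fubini's theorem show that the law of $Z_r(0)$ is absolutely continuous. ∎

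### 5.4 Proofs of supplementary lemmas and of (3.7)

**Proof of Lemma 4.** (a) Let $(U,v)$ be the difference of two solutions, so that $D^*v=U$ and $DU=\mu_1-\mu_2$. We have $v\le0$ on $\operatorname{supp}\mu_1$ and $v\ge0$ on $\operatorname{supp}\mu_2$. Hence

$$\int U\,D^*(\varphi_Rv)=\int\varphi_Rv\,d(\mu_1-\mu_2)\le0.$$

The growth condition gives $\Theta_R(U)+\Theta_R(v)=O(R^{-k})$ and $\int\varphi_R|v|=O(R)$. So (3.2) yields

$$\|U\|_R^2\le\tfrac18\|U\|_{4R}^2+CR^{1-k}.$$

Since $\|U\|_R^2=O(R)$, iteration gives $\|U\|_R^2\le C'R^{1-k}$. The left side is nondecreasing in $R$ and $k>1$. Therefore $U=0$.

(b) By Lemmas 3 and 2, $U_n$ is bounded in $L^2_{\rm loc}$ and $v_n$ is bounded in $H^k_{\rm loc}$. Along a subsequence, $U_n\to U$ weakly in $L^2_{\rm loc}$ and $v_n\to v$ locally uniformly. The limits satisfy the growth condition.

For every $a>0$ we have $\int_{|x|>R}|U_n||x|^{-a-1}\le CR^{-a}$ uniformly in $n$. Hence $DU_n\to DU$ and $D^rU_n\to D^rU$ as distributions. In particular, $\mu_n\to\mu:=1+DU\ge0$ vaguely. Passing to the limit in (5.11) gives $v\ge X$ and $\int(v-X)\,d\mu=0$.

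If $\chi$ is a test function with $\int\chi=0$, then $D\chi=O(|x|^{-k-2})$. The bound $\Theta_1(v_n)\le M$ allows passage to the limit in $\int v_nD\chi=\int(U_n-w_n)\chi$. Thus $D^*v=U-w+c$ for some constant $c$.

Replacing $U$ by $U+c$ changes neither $DU$ nor $D^rU$, and produces a solution of (5.10). By (a), all subsequential limits of $D^rU_n$ agree. ∎

**Proof of Lemma 5.** *Step 1: expansion of $N$.* Write $d_n=\Delta*d\hat\psi$. By (5.5), $\sup|d_n|=O_p(n^{-1/2})$ and $\mathrm{TV}(d_n)=O_p(1)$.

Substitute (5.7) in the definition of $N$. Replacing $\hat\Lambda_s$ by $\Lambda_s$ costs $O_p(n^{-1/2}h^k)+o_p(h^{2k})=o_p(h^{2k})$. By (5.4) and (5.6), uniformly in $s\in[0,T]$,

$$N(s)=\int_0^T(BSu-d_n)\Lambda_s\,p+\varepsilon G(s)+o_p(h^{2k}).$$

Since $\Lambda_s=BS\pi_k(\cdot-s)$, this reads

$$N(s)=B^2p_0\,I^{k*}(u+e)(s)+\varepsilon B\int_0^T\pi_k(t-s)\sqrt{p(t)}\,dW_0(t)+o_p(h^{2k}).\tag{5.13}$$

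Here $e=e_1+e_2+e_3$ vanishes outside $[0,T]$, and

$$p_0e_1=(p-p_0)u,\qquad p_0e_2=p\,\mathcal Ku+\mathcal K^*(pSu),$$

$$Bp_0\,e_3(t)=-S^*(pd_n)(t)+\varepsilon\int_t^T\kappa(t'-t)\sqrt{p(t')}\,dW_0(t').$$

*Step 2: the remainder.* Let $E_i(x)=e_i(t_0+hx)/(m_0h^k)$ and $E=E_1+E_2+E_3$. By Theorem 2, $\|U_n\|^2=O_p(1/h)$.

- Since $p$ is Lipschitz, $\|E_1\|_R^2\le O_p(1/h)\min(1,hR)^2$, uniformly in $R$.
- Since $\kappa\in L^2$, $\sup|e_2|\le C\|u\|$, so $\sup|E_2|=O_p(1)$. By continuity of translations of $\kappa$ in $L^2$, the oscillation of $E_2$ on any fixed interval is $o_p(1)$.
- The first part of $e_3$ is uniformly $O_p(n^{-1/2})$, and the second has variance $O(1/n)$ at each point. Hence $\|E_3\|=O_p(1)$, and $\|E_3\|_R^2=O_p(h)$ for fixed $R$.

Therefore $\sup_{R\ge1}\|E\|_R^2/R=O_p(1)$, and $E-E_2(0)\to0$ in $L^2_{\rm loc}$ in probability.

*Step 3: the noise.* Given $W$, choose $W_0$ so that $W(x)=-h^{-1/2}\big(W_0(t_0+hx)-W_0(t_0)\big)$. Let

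$$a_n(x)=\frac{\varepsilon\sqrt{p(t_0+hx)}}{Bp_0m_0h^{k+1/2}}\,1_{[0,T]}(t_0+hx).$$

By (3.5), $a_n$ is bounded and tends to one locally uniformly. Define $X_n$ and $w_n^0$ by (5.9), with $a_n\,dW$ in place of $dW$. Then, in probability, $X_n\to X$ locally uniformly by Dudley's bound, and $w_n^0\to w$ in $L^2_{\rm loc}$ by dominated convergence.

The variables $\sup_{[j,j+1]}X_n^2$ are 2-dependent and have bounded second moments. The covariance of $w_n^0$ is dominated by a fixed square integrable function of the lag. Hence both $\sum_{|j|\le R}\sup_{[j,j+1]}X_n^2$ and $\|w_n^0\|_R^2$ have mean and variance $O(R)$. Chebyshev's inequality, summed over dyadic $R$, bounds both by $O_p(1)R$ simultaneously for all $R\ge1$.

*Step 4: the conditions of Lemma 3.* Put

$$w_n=w_n^0-E,\qquad c_n=-E_2(0),\qquad\lambda_n=\frac{\lambda}{B^2p_0m_0h^{2k}},\qquad v_n=I^{k*}(U_n-w_n)-\lambda_n.$$

The integral defining $v_n$ exists because $U_n$ and $w_n$ vanish to the right of $(T-t_0)/h$. By (5.1), $\pi_k=\theta+\pi_k*\vartheta$. So (5.13) becomes

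$$\frac{N(t_0+hx)-\lambda}{B^2p_0m_0h^{2k}}=v_n(x)-X_n(x)+o_p(1),\tag{5.14}$$

uniformly for $t_0+hx\in[0,T]$.

With probability tending to one, $\hat\delta<t_0-c$. On this event, condition 1 holds, and Lemma 1 gives (5.11) with $\eta_n=o_p(1)$. Condition 2 then holds with $b=|X_n|+\eta_n$. Condition 3 and (5.12) follow from Steps 2 and 3.

It remains to check condition 4. We have $\|U_n\|^2+\|w_n\|^2=O_p(L_n)$, so

$$|I^{k*}(U_n-w_n)(x)|\le O_p\big(\sqrt{L_n}\big)(L_n+|x|)^{k-1/2}.$$

By Step 3, $\sup|X_n|=O_p(\sqrt{L_n})$. Evaluating (5.14) at any support point of $\hat\nu$ gives $\lambda_n=O_p(L_n^k)$. These bounds imply $\Theta_{L_n}(v_n)=O_p(1)$. ∎

**Proof of (3.7).** Repeat the construction of Lemma 5 with $h=(\log n/n)^{1/(2k+1)}$, for one fixed $W_0$ and for all $t_0$ in a compact neighbourhood of $\delta+\mathcal J$.

Now $a_n=O((\log n)^{-1/2})$. Up to bounded factors, the processes $X_n$ for different $t_0$ are translates of one another, and so are the processes $w_n^0$. Their suprema over a range of length $O(1/h)$ are therefore $O_p(1)$, simultaneously in $t_0$. For larger radii, use $\|w_n^0\|^2=O_p(1/h)$.

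The other bounds needed for Lemma 3 use only $\|u\|=O_p(h^k)$, $\|e_3\|=O_p(n^{-1/2})$ and the uniform remainder in (5.13). So Lemma 3 applies with a single $A=O_p(1)$ for all $t_0$.

For a smooth probability density $\chi$ supported in $(0,1)$ or in $(-1,0)$, it gives

$$\Big|\int\chi Q_n\Big|\le\Big|\int U_nD^{r*}\chi\Big|+2\le C\sqrt M+2.$$

Since $Q_n$ is monotone, the same bound holds for $|Q_n(0)|$. Hence $\hat\psi-\psi=O_p(h)$ uniformly on the neighbourhood. Finally, $\hat\delta-\delta=o_p(h)$ and $f$ is Lipschitz near $\mathcal J$, which gives (3.7). ∎

## References

Abramovich, F., Pensky, M. and Rozenholc, Y. (2013). Laplace deconvolution with noisy observations. *Electron. J. Statist.* 7.

Anevski, D. (2026). Deconvolution under monotonicity assumptions for dependent data. arXiv:2612.04569.

Avellaneda, M. and Lin, F.-H. (1987). Compactness methods in the theory of homogenization. *Comm. Pure Appl. Math.* 40.

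Balabdaoui, F. and Wellner, J. A. (2007). Estimation of a $k$-monotone density: limit distribution theory and the spline connection. *Ann. Statist.* 35.

Brunk, H. D. (1970). Estimation of isotonic regression. In *Nonparametric Techniques in Statistical Inference*. Cambridge University Press.

Comte, F., Cuenod, C.-A., Pensky, M. and Rozenholc, Y. (2012). Laplace deconvolution and its application to Dynamic Contrast Enhanced imaging. arXiv:1207.2231.

Comte, F., Cuenod, C.-A., Pensky, M. and Rozenholc, Y. (2017). Laplace deconvolution on the basis of time domain data and its application to dynamic contrast-enhanced imaging. *J. R. Statist. Soc. B* 79.

del Álamo, M. and Munk, A. (2020). Total variation multiscale estimators for linear inverse problems. *Inf. Inference* 9.

Dey, A. K., Martin, C. F. and Ruymgaart, F. H. (1998). Input recovery from noisy output data, using regularized inversion of the Laplace transform. *IEEE Trans. Inform. Theory* 44.

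Di Castro, A., Kuusi, T. and Palatucci, G. (2016). Local behavior of fractional $p$-minimizers. *Ann. Inst. H. Poincaré Anal. Non Linéaire* 33.

Edmunds, D. E. and Triebel, H. (1996). *Function Spaces, Entropy Numbers, Differential Operators*. Cambridge University Press.

Groeneboom, P., Jongbloed, G. and Wellner, J. A. (2001). Estimation of a convex function: characterizations and asymptotic theory. *Ann. Statist.* 29.

Komlós, J., Major, P. and Tusnády, G. (1976). An approximation of partial sums of independent RV's, and the sample DF. II. *Z. Wahrsch. Verw. Gebiete* 34.

Kuchibhotla, A. K., Balakrishnan, S. and Wasserman, L. (2024). The HulC: confidence regions from convex hulls. *J. R. Statist. Soc. B* 86.

O'Sullivan, F. *et al.* (2009). Nonparametric residue analysis of dynamic PET data with application to cerebral FDG studies in normals. *J. Amer. Statist. Assoc.* 104.

Prakasa Rao, B. L. S. (1969). Estimation of a unimodal density. *Sankhyā A* 31.

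van Es, B., Jongbloed, G. and van Zuijlen, M. (1998). Isotonic inverse estimators for nonparametric deconvolution. *Ann. Statist.* 26.

Vareschi, T. (2015). Noisy Laplace deconvolution with error in the operator. *J. Statist. Plann. Inference* 157–158.
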